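\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,array}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\O}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\wH}{\widetilde{\mathcal H}}
\newcommand{\wOm}{\widetilde\Omega}
\newcommand{\Ax}{\mathbb A_x}
\newcommand{\rS}{\mathrm S}
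\newcommand{\tf}{[\tfrac1p]}
\newcommand{\cycl}{\mathrm{cycl}}
\newcommand{\Hsm}{\mathrm{H\text{-}sm}}
\newcommand{\sHiggs}{\mathscr H\!\mathit{iggs}}
\newcommand{\sBun}{\mathrm v\mathscr B\mathit{un}}
\newcommand{\hsum}{\mathop{\widehat{\bigoplus}}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The small $p$-adic Simpson correspondence via spectral projectors]{The small $p$-adic Simpson correspondence\\ via spectral projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ansch\"utz, Heuer and Le Bras proved that a first-order lift of a smooth formal scheme over a perfectoid base identifies the moduli stack of Hitchin-small Higgs bundles on its generic fibre with that of Hitchin-small v-vector bundles. We give a short proof of this theorem in its full generality, starting from the basic theory of perfectoid spaces. It uses no Hodge--Tate stack, no period sheaf with Higgs field and no higher cohomology, and it does not quote the local correspondence. The main point is that decompletion along the toric tower follows from the openness of the group of units of a Banach algebra.
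\end{abstract}

\maketitle

\section{Introduction}

\subsection{The small $p$-adic Simpson correspondence}
Let $K$ be a perfectoid field over $\Q_p$, let $X$ be a smooth $p$-adic formal scheme over $\O_K$, and write $\X$ for its adic generic fibre. It is an insight of Faltings \cite{Fal} that a first-order lift of $X$ turns sufficiently small Higgs bundles on $\X$ into what are now called v-vector bundles. Ansch\"utz, Heuer and Le Bras \cite{AHLB} showed that smallness can be measured on both sides by a characteristic polynomial, and that the correspondence then becomes an isomorphism of moduli stacks.

Their proof builds on their study of the Hodge--Tate stack \cite{AHLB-HT}, on Heuer's relative version of Faltings' local correspondence \cite{Heu-moduli}, on the canonical Higgs field of a v-vector bundle \cite{RC,Heu-proper}, and on v-descent for Higgs bundles. This article gives a direct proof that quotes none of these results.

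\subsection{The correspondence for moduli spaces}
Let $\sHiggs_n$ and $\sBun_n$ be Heuer's small v-stacks \cite[Thm~1.4]{Heu-moduli}. Their values on an affinoid perfectoid space $Y=\Spa(B,B^+)$ over $K$ are the groupoids of Higgs bundles and of v-vector bundles of rank $n$ on $\X\times Y$. Both have a Hitchin fibration to the Hitchin base $\mathcal A_n$, see \S\ref{s:hitchin}. The superscript $\Hsm$ denotes the preimage of the Hitchin-small locus
\[
\mathcal A_n^{\Hsm}(Y)=\textstyle\bigoplus_{k=1}^n p^{<\frac{k}{p-1}}\cdot H^0\big(X_{B^+},\Sym^k(\Omega^1\{-1\})\big),
\]
where $p^{<\alpha}\subseteq\O_K$ is the ideal of elements of absolute value $<|p|^\alpha$. Let $A_2$ be the quotient of $W(\O_{K^\flat})$ by the square of the kernel of Fontaine's map to $\O_K$.

\begin{theorem}[{\cite[Thm~1.1]{AHLB}}]\label{t:moduli}
Let $K$, $X$ be as above and $n\in\N$. Each lift $\tilde X$ of $X$ to $A_2$ gives rise to an equivalence of small v-stacks over the Hitchin base
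\[
\mathcal S_{\tilde X}\colon \sHiggs_n^{\Hsm}\iso\sBun_n^{\Hsm}.
\]
\end{theorem}

We also obtain the variant \cite[Cor.~3.25]{AHLB} for lifts to the larger rings $A_2(x)$, called $x$-lifts.

\subsection{The correspondence in the relative case}
Theorem~\ref{t:moduli} is a formal consequence of the next statement. The terms in it are defined in \S\ref{s:recollections}.

\begin{theorem}[{cf.\ \cite[Thms~1.2 and 3.20]{AHLB}}]\label{t:relative}
Let $S$ be a $p$-torsionfree perfectoid ring and let $x\in S\tf$ satisfy $S\subseteq xS$. Let $X$ be a smooth $p$-adic formal scheme over $S$ with generic fibre $\X$. Each $x$-lift $\tilde X$ of $X$ gives rise to an equivalence of categories
\[
\rS_{\tilde X}\colon\{x\text{-small Higgs bundles on }\X\}\iso\{x\text{-small v-vector bundles on }\X\}.
\]
It preserves ranks, commutes with the Hitchin fibrations, and is natural in $(S,\tilde X)$.
\end{theorem}

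The functor is defined in \S\ref{s:functor} by twisting a Higgs bundle $(E,\theta)$, via $\exp(\theta)$, with the torsor of lifts of perfectoid points to $\tilde X$. Naturality is then evident. The rest of the proof takes place on the toric tower, whose Galois group $\Z_p^d$ acts diagonally on functions, with $p$-power roots of unity as eigenvalues. We use twice that the eigenvalue $1$ is isolated:
\begin{equation}\label{eq:gap}
|\zeta-1|\geq |p|^{\frac1{p-1}}\quad\text{for all }1\neq\zeta\in\mu_{p^\infty}.
\end{equation}
First, $\exp(\theta)$ is too close to $1$ to bridge this gap, which gives full faithfulness. Second, on \emph{any} v-vector bundle, high $p$-powers of the generators of $\Z_p^d$ act by small perturbations of diagonal operators. By \eqref{eq:gap}, the spectral projector at $1$ survives the perturbation, and its image is a model of the bundle at a finite level of the tower (\S\ref{s:decompletion}). For a small bundle, finite Galois descent then produces the Higgs bundle (\S\ref{s:image}).

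\subsection{Relation to other works}
\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item The theorems are due to Ansch\"utz--Heuer--Le Bras, after work of Faltings \cite{Fal}, Abbes--Gros--Tsuji \cite{AGT} and Wang \cite{Wang} under stronger smallness conditions. We keep one idea from the proof of \cite[Thm~3.20]{AHLB}: in \S\ref{s:cyclotomic}, the Galois action is multiplied by $\exp(-\theta)$ and then used as a finite descent datum. The appendix compares the two proofs step by step.

\item Sheng--Wang \cite{ShW} gave a second proof over an algebraically closed field, which avoids prisms and extends to semi-stable reduction. They build a period sheaf from the integral Faltings extension, prove a Poincar\'e lemma and a local correspondence, and compute higher direct images with coefficients in the period sheaf. The approach of Bhatt--Zhang, as presented in \cite[\S4]{Bha}, obtains the small correspondence from the Hodge--Tate stack and goes beyond the small case. For the smooth small case, the present argument needs none of this machinery.

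\item The idea behind our definition of the functor is known. Gluing by exponentials of differences of lifts goes back to Faltings, and the torsor of lifts is the Higgs--Tate torsor of Abbes--Gros \cite[II.10]{AGT}. Closely related twisting constructions appear in \cite{Heu-proper}, in \cite[\S1.2]{AGT-twist}, and for twisted pullback in \cite[\S4]{AHLB}. In characteristic $p$ there is the exponential twisting of Lan--Sheng--Zuo \cite{LSZ}. The eigenspace computation in Lemma~\ref{l:hom} is also standard since \cite{Fal}.

\item The statement of the decompletion result, Proposition~\ref{p:decompletion}, belongs to Sen theory \cite{Sen}. Results of this kind are usually proved by improving a cocycle through successive approximation, using normalised traces or bounds on group cohomology. See \cite{Fal,BC,DLLZ,Heu-moduli,RC}, and \cite[\S5]{ALRS} for a version for perfect complexes via locally analytic vectors. The proof in \S\ref{s:decompletion} is the main contribution of this article, and we are not aware of it in the literature. Its tools, the Riesz projector and the conjugacy of nearby idempotents, are classical in perturbation theory \cite{Kato}.

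\item We do not treat the arithmetic correspondence \cite[Thm~1.6]{AHLB}, nor the extension of the functor to perfect complexes and the comparison of cohomology from \cite{AHLB-HT}.
\end{enumerate}

\subsection*{Notations}
\begin{enumerate}[leftmargin=*]
\item We put $r:=|p|^{1/(p-1)}$, so that $r\geq|p|$. We fix compatible primitive roots of unity $\zeta_{p^k}$ in $\Z_p^\cycl:=\Z_p[\mu_{p^\infty}]^\wedge_p$ and write $\zeta^{a/p^k}:=\zeta_{p^k}^a$.
\item Banach algebras are over $\Q_p$ and need not be commutative. Their norms are ultrametric and submultiplicative. The spectral radius $\rho(a):=\lim\|a^k\|^{1/k}$ is ultrametric and submultiplicative on commuting elements, and it does not grow under continuous homomorphisms.
\item Since $|k!|\geq r^{k-1}$ for $k\geq 1$, the series $\exp$ and $\log$ are inverse bijections between $\{a:\rho(a)<r\}$ and $\{g:\rho(g-1)<r\}$, and $\exp(a)-1$ is $a$ times a unit that commutes with $a$.
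\item Finite projective modules over commutative Banach algebras carry their natural topology. Vector bundles have constant rank.
\end{enumerate}

\section{Recollections on v-vector bundles and Hitchin fibrations}\label{s:recollections}

\begin{Setup}\label{setup}
From now on, $S$ is a $p$-torsionfree perfectoid ring, $x\in S\tf$ is an element with $S\subseteq xS$, and $X$ is a smooth $p$-adic formal scheme over $S$ with adic generic fibre $\X$.
\end{Setup}

For a $p$-torsionfree perfectoid $S$-algebra $B^+$, let $I$ be the kernel of $W(B^{+\flat})\to B^+$. Put $A_2(B^+):=W(B^{+\flat})/I^2$ and $B^+\{1\}:=I/I^2$. The latter is free of rank one and equals $S\{1\}\otimes_SB^+$ \cite[\S3.2]{BMS}. The ring
\[
\Ax(B^+):=A_2(B^+)+xB^+\{1\}\subseteq A_2(B^+)\tf
\]
is a $p$-complete square-zero extension of $B^+$ by $xB^+\{1\}$, functorial in $B^+$. An \emph{$x$-lift} of $X$ is a flat, hence smooth, lift of $X$ to a $p$-adic formal scheme over $A_2(x):=\Ax(S)$.

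We write $\wOm:=\Omega^1_{X|S}\{-1\}$ and $\cT:=T_{X|S}\otimes_SxS\{1\}$, so that $\wOm^\vee\subseteq\cT\subseteq\wOm^\vee\tf$. A \emph{Higgs bundle} on $\X$ is a vector bundle $E$ with a linear map $\theta\colon E\to E\otimes\wOm$ whose contractions $\theta_\delta$ with local sections $\delta$ of $\cT$ commute with each other.

\subsection{Input from perfectoid geometry}\label{s:input}
We call $X$ \emph{toric} if $X=\Spf(R^+)$ and we have fixed an \'etale map to $\Spf(S\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle)$. Toric opens form a basis of any smooth $X$. For toric $X$, put
\[
R_\infty^+:=R^+\widehat\otimes_{S\langle T^{\pm1}\rangle}S\langle T^{\pm1/p^\infty}\rangle,\qquad R:=R^+\tf,\qquad R_m:=R[T^{1/p^m}],\qquad R_\infty:=R_\infty^+\tf.
\]
We give $R_\infty$ the $p$-adic norm with unit ball $R_\infty^+$. For each $m\geq0$ there is an orthogonal decomposition
\begin{equation}\label{eq:decomp}
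R_\infty=\hsum_{\alpha}R_mT^\alpha,\qquad \alpha\in\big(\Z\tf\cap[0,p^{-m})\big)^d.
\end{equation}
If $S$ is a $\Z_p^\cycl$-algebra, then $\Gamma:=\Z_p^d$ acts isometrically on $R_\infty$: its $i$-th generator $\gamma_i$ acts $R$-linearly by $\gamma_i(T^\alpha)=\zeta^{\alpha_i}T^\alpha$. The invariants of $\Gamma_m:=p^m\Gamma$ are $R_m$, and $R\to R_m$ is finite Galois with group $\Gamma/\Gamma_m$.

We take the following four facts from the theory of perfectoid spaces.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} The presheaves $\O$ and $\O^+$ are v-sheaves on perfectoid spaces \cite[Thm~8.7]{Sch}. If $Y=\Spa(B,B^+)$ is affinoid perfectoid, then $V\mapsto V(Y)$ is an equivalence from v-vector bundles on $Y$ to finite projective $B$-modules \cite[Thm~3.5.8]{KL2}, \cite[Lemma~17.1.8]{SW}. So if $Y\to Z$ is a torsor under a profinite group $G$, then v-vector bundles on $Z$ are the same as finite projective $B$-modules with a continuous semilinear $G$-action.
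\item\label{F2} The ring $R_\infty^+$ is $p$-completely \'etale over a perfectoid ring, hence perfectoid \cite[\S2.1]{CS}. Its generic fibre $\X_\infty$ is therefore affinoid perfectoid \cite[Lemma~3.21]{BMS}. If $S$ is a $\Z_p^\cycl$-algebra, then $\X_\infty\to\X$ is a $\Gamma$-torsor.
\item\label{F3} By \eqref{eq:decomp}, $R$ is sousperfectoid, hence sheafy \cite[\S6.3]{SW}. So for toric $X$, analytic or \'etale vector bundles on $\X$ are the same as finite projective $R$-modules \cite[Thm~8.2.22]{KL1}.
\item\label{F4} The finite \'etale $S\tf$-algebras $S\tf\otimes_{\Q_p}\Q_p(\zeta_{p^k})$ are perfectoid \cite[Thm~6.1]{Sch}. In the limit they define an affinoid perfectoid torsor $\Spa(S'\tf,S')$ over the generic fibre of $\Spf(S)$, with group $H:=\Gal(\Q_p(\mu_{p^\infty})|\Q_p)$.
\end{enumerate}
The ring $S'$ is a $p$-torsionfree perfectoid $\Z_p^\cycl$-algebra. We write $X'$, $\X'$, $R'$, $V'$ and so on for base changes to $S'$. For toric $X$ we have $(R'_\infty)^H=R_\infty$ by \ref{F1}. Taking the coefficient of $T^0$ in \eqref{eq:decomp} gives
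\begin{equation}\label{eq:invariants}
(R')^H=R.
\end{equation}

\subsection{The Hitchin fibrations}\label{s:hitchin}
Put $\mathrm A_n(\X):=\bigoplus_{k=1}^nH^0(\X,\Sym^k\wOm)$. The Hitchin base of the introduction is $\mathcal A_n(Y)=\mathrm A_n(\X\times Y)$. For a Higgs bundle of rank $n$, the point $\cH(E,\theta)=(a_k)_k\in\mathrm A_n(\X)$ is defined by $\det(\lambda-\theta)=\lambda^n+a_1\lambda^{n-1}+\dots+a_n$. On the side of v-vector bundles we use the following terminology.

\begin{definition}\label{d:decompletion}
Let $X$ be toric and $S$ a $\Z_p^\cycl$-algebra. Let $W$ be a finite projective $R_\infty$-module with a continuous semilinear $\Gamma$-action. A \emph{decompletion} of $W$ of level $m$ is a $\Gamma$-stable finite projective $R_m$-submodule $M\subseteq W$ such that
\[
M\otimes_{R_m}R_\infty=W\qquad\text{and}\qquad\rho\big((\gamma_i^{p^m}-1)|_M\big)<r\quad\text{for all }i.
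\]
Its \emph{Sen operators} are $\theta_i:=p^{-m}\log(\gamma_i^{p^m}|_M)\in\End_{R_m}(M)$. They commute with each other and with $\Gamma$.
\end{definition}

Let $\epsilon=(1,\zeta_p,\dots)\in S^\flat$ and $t:=[\epsilon]-1\in S\{1\}$. This is $\zeta_p-1$ times a generator, and it identifies the Tate twist with the twist $\{1\}$ after inverting $p$. The Hitchin fibration $\wH$ for v-vector bundles, which enters the statement of the theorems, is defined by the formula
\begin{equation}\label{eq:hitchin}
\wH(V)=\text{characteristic polynomial of }\textstyle\sum_i\theta_i\otimes t^{-1}\frac{dT_i}{T_i},
\end{equation}
where the $\theta_i$ are the Sen operators of a decompletion of $V(\X_\infty)$. See \cite{Heu-moduli}, and \cite[Thm~3.7, Def.~3.15]{AHLB} for the normalisation. The coefficients are $\Gamma$-invariant and so lie in $\mathrm A_n(\X)$. For general $X$ and $S$, the point $\wH(V)$ is determined by applying \eqref{eq:hitchin} to $V'$ on toric opens. We use \eqref{eq:hitchin} only as a definition. In particular, we will prove that decompletions exist. See also Remark~\ref{r:independence}.

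\begin{definition}\label{d:small}
A point $(a_k)_k\in\mathrm A_n(\X)$ is \emph{$x$-small} if for every toric open $\Spf(R^+)\subseteq X$ and every basis $\delta_1,\dots,\delta_d$ of $\cT$ on it, all coefficients of the polynomial
\[
a_k(y_1\delta_1+\dots+y_d\delta_d)\in R[y_1,\dots,y_d]
\]
have spectral radius $<r^k$. A Higgs bundle or v-vector bundle is \emph{$x$-small} if its image under $\cH$ or $\wH$ is.
\end{definition}

The spectral radius of a function is the maximum of its absolute values at the points of rank one \cite[Thm~1.3.1]{Ber}. Hence the condition is stable under pullback, and it can be tested on one cover with one choice of bases, or after base change to $S'$.

\begin{remark}\label{r:loci}
Points of $\mathcal A_n^{\Hsm}$ are visibly $1$-small. More generally, let $z=cx^{-1}$ with $\rho(c)\leq r$. For a $z$-Hitchin-small point in the sense of \cite{AHLB}, the coefficients of $a_k$ in a basis of $\wOm$ are $z^k$ times topologically nilpotent functions, so the point is $x$-small. As $\rS_{\tilde X}$ will commute with the Hitchin fibrations, Theorem~\ref{t:relative} restricts to an equivalence over each of these loci.
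\end{remark}

\begin{lemma}\label{l:CH}
Let $X$ be toric, let $B$ be a commutative Banach $R$-algebra, and let $M$ be a finite projective $B$-module. Let $\theta\colon M\to M\otimes\wOm$ be a Higgs field whose characteristic polynomial is the image of an $x$-small point $(a_k)_k\in\mathrm A_n(\X)$. Then $\rho(\theta_\delta)<r$ for all $\delta=\sum b_i\delta_i$ with $b_i\in B$ power-bounded.
\end{lemma}
\begin{proof}
We have $\rho(a_k(\delta))<r^k$. By Cayley--Hamilton, $\rho(\theta_\delta)^n\leq\max_k\rho(a_k(\delta))\rho(\theta_\delta)^{n-k}$. This is impossible if $\rho(\theta_\delta)\geq r$.
\end{proof}

\section{The $p$-adic Simpson functor}\label{s:functor}
We fix an $x$-lift $\tilde X$ of $X$.

\subsection{Twisting by the torsor of lifts}
Let $U=\Spf(R^+)\subseteq X$ be an affine open and $\Spf(\tilde R^+)\subseteq\tilde X$ its lift. For an affinoid perfectoid space $Y=\Spa(B,B^+)$ over the generic fibre of $U$, put
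\[
\cL(Y):=\{A_2(x)\text{-algebra maps }s\colon\tilde R^+\to\Ax(B^+)\text{ lifting }R^+\to B^+\}.
\]
This set is non-empty because $\tilde X$ is smooth. It is a principal homogeneous space under the group of $S$-linear derivations $R^+\to xB^+\{1\}$, which is $\cT^+(Y):=\cT(U)\otimes_{R^+}B^+$. So $\cL$ is a torsor under the v-sheaf $\cT^+$. Shrinking $U$ gives a map of torsors, which must be an isomorphism. Hence these torsors glue to a $\cT^+$-torsor $\cL$ on $\X_v$.

Let $(E,\theta)$ be an $x$-small Higgs bundle and let $\nu^*E$ be the pullback of $E$ to $\X_v$. By Lemma~\ref{l:CH}, the rule $\delta\mapsto\exp(\theta_\delta)$ defines a linear action of $\cT^+$ on $\nu^*E$.

\begin{definition}\label{d:functor}
We set $\rS_{\tilde X}(E,\theta):=\cL\times^{\cT^+}\nu^*E$. Its local sections are the classes $[s,e]$, subject to
\[
[s+\delta,e]=[s,\exp(\theta_\delta)e].
\]
\end{definition}

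Each local section $s$ of $\cL$ gives an isomorphism $[s,-]$ from $\nu^*E$ to $\rS_{\tilde X}(E,\theta)$. So $\rS_{\tilde X}(E,\theta)$ is a v-vector bundle of the same rank as $E$, and it is functorial in $(E,\theta)$.

\begin{lemma}\label{l:natural}
Let $S\to S_1$ be a map of $p$-torsionfree perfectoid rings and let $\tilde Z$ be an $x$-lift of a smooth formal scheme $Z$ over $S_1$. Let $\tilde f\colon\tilde Z\to\tilde X$ be a morphism over $A_2(x)$, with reduction $f\colon Z\to X$. Then there is a natural isomorphism $\rS_{\tilde Z}\circ f^*\cong f^*\circ\rS_{\tilde X}$, compatible with composition in $\tilde f$.
\end{lemma}
\begin{proof}
Send $[s,e]$ to $[s\circ\tilde f^\sharp,e]$. This respects the relations because $(s+\delta)\circ\tilde f^\sharp=s\circ\tilde f^\sharp+df(\delta)$ and $(f^*\theta)_\delta=\theta_{df(\delta)}$. In the trivialisations given by $s$ and $s\circ\tilde f^\sharp$ it is the identity.
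\end{proof}

\begin{remark}
The functor is usually written as the kernel of $\Theta\otimes1+1\otimes\theta$ on $\mathcal B\otimes\nu^*E$, where the period sheaf $\mathcal B$ is a completed ring of functions on $\cL$ and $\Theta$ is its derivative (cf.\ \cite{AGT}, \cite[\S2.2]{AHLB}). By Taylor's formula, a function $\varphi$ in this kernel satisfies $\varphi(s+\delta)=\exp(-\theta_\delta)\varphi(s)$, which says that $[s,\varphi(s)]$ is independent of $s$. So, up to the normalisation of $\Theta$, Definition~\ref{d:functor} is the familiar functor with the differential equation already solved. We will not use this.
\end{remark}

\subsection{The functor in terms of toric charts}
Let $X$ be toric and put $\partial_i:=T_i\frac{\partial}{\partial T_i}$. Choose lifts $\tilde T_i\in\tilde R^+$ of the $T_i$, and let $T_i^\flat=(T_i,T_i^{1/p},\dots)$. As the $dT_i$ form a basis of $\Omega^1_{X|S}$, there is a unique section
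\begin{equation}\label{eq:section}
s\in\cL(\X_\infty)\quad\text{with}\quad s(\tilde T_i)=[T_i^\flat]\quad\text{for all }i.
\end{equation}
For the rest of this section, assume that $S$ is a $\Z_p^\cycl$-algebra. Then $t\partial_i$ is a section of $\cT$. Given a finite projective $R$-module $M$ with commuting endomorphisms $\theta_1,\dots,\theta_d$ of spectral radius $<r$, we write $M_\infty$ for $M\otimes_RR_\infty$ with $\gamma_i$ acting as $\exp(\theta_i)\otimes\gamma_i$.

\begin{lemma}\label{l:local}
Let $(M,\theta)$ be an $x$-small Higgs bundle on $\X$ and put $\theta_i:=\theta_{t\partial_i}$. Then $[s,-]$ is a $\Gamma$-equivariant isomorphism $M_\infty\iso\rS_{\tilde X}(M,\theta)(\X_\infty)$. In particular, $\wH(\rS_{\tilde X}(M,\theta))=\cH(M,\theta)$.
\end{lemma}
\begin{proof}
The generator $\gamma_i$ multiplies $[T_i^\flat]$ by $[\epsilon]=1+t$ and fixes $[T_j^\flat]$ for $j\neq i$. Hence $\gamma_i(s)=s+t\partial_i$. For $e\in M$ we get $\gamma_i[s,e]=[s+t\partial_i,e]=[s,\exp(\theta_i)e]$. Thus $M$ is a decompletion of level $0$ with Sen operators $\theta_i$, and $\theta=\sum\theta_i\otimes t^{-1}\frac{dT_i}{T_i}$.
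\end{proof}

\begin{lemma}\label{l:hom}
For $M$ and $N$ with endomorphisms $\theta_i$ as above, the $R_\infty$-linear maps $M_\infty\to N_\infty$ commuting with all $\gamma_i$ are exactly the base changes of the $R$-linear maps $M\to N$ commuting with all $\theta_i$.
\end{lemma}
\begin{proof}
Let $P:=\Hom_R(M,N)$ and define $D_i\in\End_R(P)$ by $D_i(f)=\theta_if-f\theta_i$. Then $\rho(D_i)<r$. By \eqref{eq:decomp} we have $\Hom_{R_\infty}(M_\infty,N_\infty)=\hsum_\alpha PT^\alpha$, and $\gamma_i$ acts on $PT^\alpha$ as $\zeta^{\alpha_i}\exp(D_i)$. If $\alpha_i\neq0$, then \eqref{eq:gap} gives
\[
\rho(\exp(D_i)-1)<r\leq|\zeta^{-\alpha_i}-1|.
\]
So $\exp(D_i)-\zeta^{-\alpha_i}$ is invertible, and $PT^\alpha$ has no non-zero invariants. On the summand with $\alpha=0$, the kernel of $\exp(D_i)-1$ is the kernel of $D_i$.
\end{proof}

\section{Decompletion via spectral projectors}\label{s:decompletion}

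\subsection{Spectral projectors}
Let $\cE$ be a Banach algebra with $\|1\|\leq 1$. Let $\cE\langle y^{\pm1}\rangle$ be the Banach algebra of series $\sum_{k\in\Z}a_ky^k$ in a central variable $y$ with $a_k\to0$ for $|k|\to\infty$, with the maximum norm.

\begin{definition}
An element $u\in\cE$ is \emph{hyperbolic} if $1-yu$ is a unit in $\cE\langle y^{\pm1}\rangle$. In this case, $\pi(u)\in\cE$ denotes the constant coefficient of $(1-yu)^{-1}$.
\end{definition}

This imitates the contour integral for the Riesz projector onto the part of the spectrum inside the unit circle.

\begin{lemma}\label{l:riesz}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $u$ is hyperbolic, then $\pi(u)$ is an idempotent. It commutes with every element that commutes with $u$.
\item The hyperbolic elements form an open set on which $\pi$ is continuous. If $\|(1-yu^0)^{-1}\|\leq1$ and $\|u-u^0\|<1$, then $u$ is hyperbolic and
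\[
\|\pi(u)-\pi(u^0)\|\leq\|u-u^0\|,\qquad\|\pi(u)\|\leq 1,\qquad\|u\,\pi(u)\|\leq1.
\]
\item Let $e$ be an idempotent, and let $u$ be a unit of the ring $(1-e)\cE(1-e)$ whose inverse $v$ satisfies $v^k\to0$. Then $(1-yu)^{-1}=e-\sum_{k\geq1}v^ky^{-k}$. In particular, $\pi(u)=e$.
\item If $e,f$ are idempotents with $\|f-e\|\cdot\|2e-1\|<1$, then there is a unit $g$ with $ge=fe=fg$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $(1-yu)^{-1}=\sum a_ky^k$. An element commuting with $u$ commutes with this series, hence with each $a_k$. Comparing coefficients gives $a_0-1=ua_{-1}$, and $a_k=ua_{k-1}$ for $k\neq0$. So for all $k\geq1$ we have $a_k=u^ka_0$ and $a_0-1=u^ka_{-k}$. Therefore $a_0(a_0-1)=a_ka_{-k}$, which tends to $0$.

(2) In a Banach algebra the units are open and inversion is continuous. Under the stated bounds, the geometric series gives $\|(1-yu)^{-1}-(1-yu^0)^{-1}\|\leq\|u-u^0\|$, and so $\|(1-yu)^{-1}\|\leq1$. Now look at the coefficients $a_0=\pi(u)$ and $a_1=u\,\pi(u)$.

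(3) Multiply out. (4) Take $g=1+(f-e)(2e-1)$.
\end{proof}

\subsection{Existence of decompletions}
The next result needs no smallness assumption.

\begin{proposition}\label{p:decompletion}
Let $X$ be toric and $S$ a $\Z_p^\cycl$-algebra. Every finite projective $R_\infty$-module $W$ with a continuous semilinear $\Gamma$-action has a decompletion of level $m$ for all $m\gg0$.
\end{proposition}
\begin{proof}
\emph{Step 1: a diagonal action.} Write $W=eR_\infty^N$ for an idempotent matrix $e$. We may assume that $e$ has entries in some $R_{m_0}$. Indeed, $e=\pi((1-e)/p)$ by Lemma~\ref{l:riesz}(3). If $u\in M_N(R_{m_0})$ is close enough to $(1-e)/p$, then $\pi(u)$ is conjugate to $e$ by parts (2) and (4). It is fixed by $\Gamma_{m_0}$ because $u$ is, so it lies in $M_N(R_{m_0})$.

Give $W\subseteq R_\infty^N$ the maximum norm. Let $\cE$ be the Banach algebra of bounded $\Q_p$-linear endomorphisms of $W$, with the operator norm. Let $w_1,\dots,w_N\in W$ be the columns of $e$. An element of $W$ with coordinates $f_1,\dots,f_N$ equals $\sum f_jw_j$. Since $\Gamma$ acts isometrically on $R_\infty$, any map $\phi\colon W\to W$ that is $\gamma$-semilinear for some $\gamma\in\Gamma$ satisfies
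\begin{equation}\label{eq:norm}
\|\phi\|\leq\max_j\|\phi(w_j)\|.
\end{equation}

For $m\geq m_0$, the element $\gamma_i^{p^m}$ acts on $W$ in two ways. Let $\sigma_i\in\cE$ be the given action and $\sigma_i^0\in\cE$ the action on coordinates, which fixes the $w_j$. Put
\[
u_i:=p^{-2}(\sigma_i-1),\qquad u_i^0:=p^{-2}(\sigma_i^0-1),\qquad\eta:=\max_i\|u_i-u_i^0\|.
\]
By \eqref{eq:norm}, $\eta\leq|p|^{-2}\max_{i,j}\|\gamma_i^{p^m}w_j-w_j\|$. This tends to $0$ for $m\to\infty$ because the action is continuous. Fix any $m$ so large that $\eta<1$ and $\eta\|w_j\|<1$ for all $j$.

\emph{Step 2: the projector.} Let $M^0:=eR_m^N$. By \eqref{eq:decomp}, $W$ is the orthogonal sum of the $M^0T^\alpha$. The operator $u_i^0$ acts on $M^0T^\alpha$ by the scalar $p^{-2}(\zeta^{p^m\alpha_i}-1)$. This scalar is $0$ if $\alpha_i=0$. Otherwise its inverse lies in $p\Z_p^\cycl$, by \eqref{eq:gap}. So Lemma~\ref{l:riesz}(3) shows that $u_i^0$ is hyperbolic, that $\|(1-yu_i^0)^{-1}\|\leq1$, and that $\pi^0:=\prod_i\pi(u_i^0)$ is the projection onto $M^0$.

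By Lemma~\ref{l:riesz}(2), the $u_i$ are hyperbolic too. They commute with each other, with $\Gamma$, and with multiplication by $R_m$. By parts (1) and (2), the product
\[
\pi:=\textstyle\prod_i\pi(u_i)
\]
is therefore an $R_m$-linear, $\Gamma$-equivariant idempotent with $\|\pi-\pi^0\|\leq\eta$.

\emph{Step 3: the image $M:=\pi W$ is a decompletion.} It is a $\Gamma$-stable $R_m$-submodule. By Lemma~\ref{l:riesz}(4), $\pi$ restricts to a topological isomorphism $M^0\iso M$, so $M$ is finite projective. The $R_\infty$-linear map
\[
\phi\colon W=M^0\otimes_{R_m}R_\infty\xrightarrow[\sim]{\ \pi\otimes1\ }M\otimes_{R_m}R_\infty\longrightarrow W
\]
satisfies $\phi(w_j)-w_j=(\pi-\pi^0)w_j$. By \eqref{eq:norm}, $\|\phi-1\|\leq\eta\max_j\|w_j\|<1$. So $\phi$ is invertible, and $M\otimes_{R_m}R_\infty=W$. Finally, $\|u_i\pi(u_i)\|\leq1$ shows that $\gamma_i^{p^m}-1$ has norm at most $|p|^2<r$ on $M$.
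\end{proof}

\section{Essential image}\label{s:image}
We now prove Theorem~\ref{t:relative}. Naturality is Lemma~\ref{l:natural}. Both categories in the theorem are the global sections of stacks for the Zariski topology of $X$, and $\rS_{\tilde X}$ is compatible with restriction to opens. We may therefore assume that $X$ is toric.

\subsection{The case of a cyclotomic base}\label{s:cyclotomic}

\begin{proposition}\label{p:cyclotomic}
Theorem~\ref{t:relative} holds if $S$ is a $\Z_p^\cycl$-algebra.
\end{proposition}
\begin{proof}
We use \ref{F1}--\ref{F3} to pass between bundles and modules. By Lemma~\ref{l:local}, $\rS_{\tilde X}$ commutes with the Hitchin fibrations, so it takes values in $x$-small bundles. By Lemmas~\ref{l:local} and~\ref{l:hom}, it is fully faithful.

Let $V$ be an $x$-small v-vector bundle. By Proposition~\ref{p:decompletion}, $V(\X_\infty)$ has a decompletion $M_m$ of some level $m$, with Sen operators $\theta_i$. By \eqref{eq:hitchin} and Lemma~\ref{l:CH} for $\delta=t\partial_i$, we have $\rho(\theta_i)<r$. We can therefore form the commuting semilinear automorphisms
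\[
\tau_i:=\exp(-\theta_i)\circ\gamma_i
\]
of $M_m$. They satisfy $\tau_i^{p^m}=\exp(-p^m\theta_i)\gamma_i^{p^m}=1$, so they define a semilinear action of the Galois group $\Gamma/\Gamma_m$ of $R\to R_m$. By Galois descent, the invariants form a finite projective $R$-module $M$ with $M\otimes_RR_m=M_m$.

The $\theta_i$ commute with the $\tau_j$ and so preserve $M$. The Higgs field $\theta:=\sum\theta_i\otimes t^{-1}\frac{dT_i}{T_i}$ on $M$ has characteristic polynomial $\wH(V)$, so it is $x$-small. On $M$ we have $\gamma_i=\exp(\theta_i)$. Hence $V(\X_\infty)=M_\infty$, and Lemma~\ref{l:local} gives $V\cong\rS_{\tilde X}(M,\theta)$.
\end{proof}

\subsection{The case of a general base}\label{s:general}
It remains to descend from $S'$ to $S$. This is easy because $\X_\infty$ is perfectoid already over $S$.

\begin{proof}[Proof of Theorem~\ref{t:relative}]
Let $\tilde X'$ be the base change of $\tilde X$ to $\Ax(S')$. The group $H$ acts on $\tilde X'$ over $\tilde X$. By Lemma~\ref{l:natural}, the equivalence $\rS_{\tilde X'}$ of Proposition~\ref{p:cyclotomic} is compatible with this action and with $\rS_{\tilde X}$. It follows that $\rS_{\tilde X}$ commutes with the Hitchin fibrations. It also follows that $\rS_{\tilde X}$ is fully faithful, because on either side the morphisms over $\X$ are the $H$-invariant morphisms over $\X'$. For v-vector bundles this is the sheaf property, and for Higgs bundles it is \eqref{eq:invariants}.

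Let $V$ be an $x$-small v-vector bundle on $\X$, and choose an isomorphism $V'\cong\rS_{\tilde X'}(M',\theta')$. By full faithfulness, the descent datum on $V'$ comes from a semilinear action of $H$ on $(M',\theta')$. The section $s$ of \eqref{eq:section} over $\X'_\infty$ is $H$-invariant, since $\tilde T_i$ and $T_i^\flat$ are. So $[s,-]$ is an $H$-equivariant identification
\[
W':=V(\X'_\infty)=M'\otimes_{R'}R'_\infty=\hsum_\alpha M'T^\alpha.
\]
Put $M:=(M')^H$ and take invariants. This gives
\begin{equation}\label{eq:W}
W:=V(\X_\infty)=\hsum_\alpha MT^\alpha,
\end{equation}
topologically by the open mapping theorem. By \ref{F1}, $W$ is a finite projective $R_\infty$-module and $W\otimes_{R_\infty}R'_\infty=W'$.

We claim that $M$ is finite projective over $R$. By \eqref{eq:W}, the submodule $R_\infty M$ is dense in $W$. A small perturbation of a split surjection $R_\infty^N\to W$ is still surjective, so $W$ is generated by finitely many elements of $M$. These define a map $q\colon R^l\to M$ whose extension $q_\infty\colon R_\infty^l\to W$ has an $R_\infty$-linear section $\sigma$. Let $\pr$ denote the coefficient of $T^0$. Then $q\circ\pr=\pr\circ\,q_\infty$, so $\pr\circ\,\sigma|_M$ is a continuous $R$-linear section of $q$. This proves the claim, and shows that $M$ has its natural topology.

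Now \eqref{eq:W} says that $M\otimes_RR_\infty=W$. Hence $M\otimes_RR'\to M'$ becomes an isomorphism after tensoring with $R'_\infty$. As $R'$ is a direct summand of $R'_\infty$, it is itself an isomorphism. The $H$-equivariant Higgs field $\theta'$ restricts to a Higgs field $\theta$ on $M$, which is $x$-small because $\theta'$ is. The isomorphism $V'\cong\rS_{\tilde X}(M,\theta)'$ is $H$-equivariant by construction, so it descends to $\X$.
\end{proof}

\begin{remark}\label{r:independence}
The proof does not depend on Heuer's theorem that \eqref{eq:hitchin} is independent of all choices. Without that theorem, call $V$ $x$-small if $X'$ has a cover by toric opens on each of which $V'$ has \emph{some} decompletion with $x$-small characteristic polynomial. The argument above shows that these $V$ form the essential image of $\rS_{\tilde X}$.

Independence of choices then follows for such $V=\rS_{\tilde X}(E,\theta)$. Indeed, in any chart, a decompletion of level $m$ agrees with the base change to $R_m$ of the one in Lemma~\ref{l:local}. To see this, apply Lemma~\ref{l:hom} over $R_m$, with coordinates $T_i^{1/p^m}$, to the identity map.
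\end{remark}

\subsection{Application to moduli spaces}

\begin{proof}[Proof of Theorem~\ref{t:moduli}]
More generally, let $\tilde X$ be an $x$-lift of $X$ for some $x\in K$ with $|x|\geq 1$. Let $Y=\Spa(B,B^+)$ be affinoid perfectoid over $K$. Then $B^+$ is a $p$-torsionfree perfectoid ring, $X_{B^+}$ has generic fibre $\X\times Y$, and the base change of $\tilde X$ to $\Ax(B^+)$ is an $x$-lift of $X_{B^+}$ that is functorial in $Y$. Theorem~\ref{t:relative} thus gives equivalences between the $x$-small objects of $\sHiggs_n(Y)$ and those of $\sBun_n(Y)$, over $\mathcal A_n(Y)$. By Lemma~\ref{l:natural}, they form an equivalence of fibred categories.

By Remark~\ref{r:loci}, for $x=1$ we can restrict this equivalence to the preimages of $\mathcal A_n^{\Hsm}$, which proves the theorem. For general $x$, restricting to the $z$-Hitchin-small locus gives the variant for $x$-lifts.
\end{proof}

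\appendix
\section{The two proofs -- an overview}

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|>{\raggedright\arraybackslash}p{2.7cm}||>{\raggedright\arraybackslash}p{6cm}|>{\raggedright\arraybackslash}p{4.5cm}|}
\hline
\textbf{step}&\textbf{in \cite{AHLB}}&\textbf{in this article}\\\hline\hline
the functor and its naturality&Hodge--Tate stack, splitting of a pushout gerbe, Cartier duality \cite{AHLB-HT}&a contracted product (Definition~\ref{d:functor})\\\hline
full faithfulness&comparison of bundles on the Hodge--Tate stack with v-vector bundles \cite{AHLB-HT}&comparison of eigenvalues (Lemma~\ref{l:hom})\\\hline
formula in a chart&explicit description of a period sheaf&$\gamma_i(s)=s+t\partial_i$ (Lemma~\ref{l:local})\\\hline
descent to a finite level&reduction to Faltings-small bundles, local correspondence \cite{Heu-moduli}, canonical Higgs field&a spectral projector (Proposition~\ref{p:decompletion})\\\hline
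descent to level $0$&untwisting and Galois descent&the same (\S\ref{s:cyclotomic})\\\hline
removing roots of unity&v-descent for Higgs bundles \cite{Heu-moduli}&the coefficient of $T^0$ (\S\ref{s:general})\\\hline
\end{tabular}
\end{center}

\end{document}
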